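\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lexmin}{\operatorname{lexmin}}

\title{Tverberg's theorem for unions of convex sets:\\
The sharp order for many parts and the threshold for the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
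Let \(f_r(d,s,\ldots,s)\) be the number of points in \(\R^d\) needed to guarantee a partition into \(r\) parts that cannot be covered by \(r\) sets with no common point, each a union of \(s\) convex sets. For fixed \(d\) and \(r\), Ge, Shu, and Xu found its order of growth when \(d=r=2\) and when \(d\ge r+2\). They left a gap of \(s\log s\) for \(2\le d<r\), and a gap of \(\log s\) in the remaining cases with \(d\in\{r,r+1\}\). We prove that
\[
f_r(d,s,\ldots,s)=\Theta_{d,r}(s^d)\qquad\text{for all } r\ge d,
\]
which extends their planar theorem to every dimension. The proof compares a bounded number of independent random colorings and is short even in the plane. In the one dimension that is left, we use a parity argument to show that \(f_r(r+1,s,\ldots,s)=O_r(s^r\log\log s)\), which is sharp up to the factor \(\log\log s\). Consequently, the Alon--Smorodinsky bound \(O_{d,r}(s^r\log s)\) has the correct order if and only if \(d\ge r+2\).
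\end{abstract}

\section{Introduction}

By a theorem of Radon~\cite{Radon}, any \(d+2\) points of \(\R^d\) fall into two classes with intersecting convex hulls, and Tverberg~\cite{Tverberg} showed that \((r-1)(d+1)+1\) points suffice for \(r\) classes. In the 1970s Kalai asked what becomes of these statements when a class may be covered by several convex sets instead of one, see~\cite[Problem~6.6]{BK}.

A union of at most \(s\) convex sets is called \emph{\(s\)-convex}. Fix integers \(r\ge2\), \(d\ge1\), and \(s_1,\ldots,s_r\ge1\). A coloring \(\chi:P\to[r]\) of a finite set \(P\subseteq\R^d\) is \emph{bad} if there are \(s_i\)-convex sets \(C_i\supseteq\chi^{-1}(i)\) with \(\bigcap_{i=1}^rC_i=\emptyset\). In particular, a coloring that omits a color is bad. We write \(f_r(d,s_1,\ldots,s_r)\) for the least \(n\) such that every set of \(n\) points in \(\R^d\) has a coloring that is not bad. Restrictions of bad colorings are bad, so every larger set then has such a coloring too.

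B\'ar\'any and Kalai~\cite{BK} deduced from Ramsey's theorem that this number is finite. Alon and Smorodinsky~\cite{AS} proved the much stronger bound
\[
f_r(d,s,\ldots,s)=O_{d,r}(s^r\log s),
\]
and showed that the growth in \(s\) is linear when \(d=1\). Keller and Smorodinsky~\cite{KS} obtained a colorful version. Chen, Ge, Shu, Wang, and Xu~\cite{CGSWX} gave the lower bound \(s^r\) for \(d\ge2r-2\). Ge, Shu, and Xu~\cite{GSX} then determined the order in two ranges, namely
\[
f_2(2,s,s)=\Theta(s^2)
\qquad\text{and}\qquad
f_r(d,s,\ldots,s)=\Theta_{d,r}(s^r\log s)\quad\text{for }d\ge r+2.
\]
They also proved the upper bound \(O_{d,r}(s^{d+1}\log s)\) for \(r>d\), and the lower bound
\begin{equation}\label{eq:lower}
f_r(d,s,\ldots,s)>s^{\min\{r,d\}}
\end{equation}
for all \(r,d\ge2\) and \(s\ge1\), see~\cite[Theorem~1.3]{GSX}. For \(d=1\), inequality~\eqref{eq:lower} follows by covering \(s\) points with singletons.

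Our main result is an upper bound with exponent \(d\) and no logarithm in \(s\).

\begin{theorem}\label{thm:main}
There is an absolute constant \(c\) such that, for all \(r\ge2\), \(d\ge1\), and \(s_1,\ldots,s_r\ge1\),
\[
f_r(d,s_1,\ldots,s_r)\le(cr\log r)^{d+2}\,(s_1+\cdots+s_r)^d .
\]
\end{theorem}

Together with~\eqref{eq:lower}, it gives the order of growth whenever the number of parts is at least the dimension.

\begin{corollary}\label{cor:sharp}
For all fixed \(r\ge2\) and \(1\le d\le r\), one has \(f_r(d,s,\ldots,s)=\Theta_{d,r}(s^d)\).
\end{corollary}

The case \(d=r=2\) is the planar theorem of~\cite{GSX}. The proof there uses pseudo-triangulations and the enumeration of plane graphs. Ours needs only Helly's theorem, through the lexicographic minimum lemma familiar from the fractional Helly theorem. Alon and Smorodinsky~\cite{AS} applied the same lemma within a single cover, and obtained \(O(s^{d+1}\log s)\) for covers of bounded overlap. We apply it across the covers of several independent random colorings.

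This leaves only the dimension \(d=r+1\). There, too, the factor \(\log s\) is not needed.

\begin{theorem}\label{thm:critical}
For every \(r\ge2\) there is a constant \(c_r\) such that, for all \(s\ge3\),
\[
f_r(r+1,s,\ldots,s)\le c_r\,s^r\log\log s .
\]
\end{theorem}

Hence \(f_r(d,s,\ldots,s)\) has order \(s^r\log s\) exactly when \(d\ge r+2\), so the hypothesis on the dimension in~\cite{GSX} is best possible for every \(r\). We expect the true order for \(d=r+1\) to be \(s^r\), but our argument does not remove the factor \(\log\log s\). The table summarizes the bounds.

\begin{center}
\small
\textbf{Bounds on \(f_r(d,s,\ldots,s)\) for fixed \(d,r\), up to constant factors}\par\smallskip
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{@{}lllll@{}}
\toprule
Range & Lower bound & Upper bound in~\cite{AS,GSX} & This paper & Remaining gap\\
\midrule
\(2\le d<r\) & \(s^d\) & \(s^{d+1}\log s\) & \(s^d\) & none\\
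\(d=r=2\) & \(s^2\) & \(s^2\) & \(s^2\) & none\\
\(d=r\ge3\) & \(s^r\) & \(s^r\log s\) & \(s^r\) & none\\
\(d=r+1\) & \(s^r\) & \(s^r\log s\) & \(s^r\log\log s\) & \(\log\log s\)\\
\(d\ge r+2\) & \(s^r\log s\) & \(s^r\log s\) & & none\\
\bottomrule
\end{tabular}
\end{center}

\section{Auxiliary results}

Logarithms are natural unless a base is shown.

\subsection{Tools from convexity}

For a nonempty compact set \(K\subseteq\R^d\), let \(\lexmin K\) be its lexicographically smallest point.

\begin{lemma}[{\cite[Lemma~8.1.2]{Mat}}]\label{lem:lexmin}
Let \(K_1,\ldots,K_T\), where \(T\ge d\), be compact convex sets in \(\R^d\) with a common point. Then some \(d\)-element set \(J\subseteq[T]\) satisfies
\(\lexmin\bigcap_{\tau\in J}K_\tau=\lexmin\bigcap_{\tau=1}^TK_\tau\).
\end{lemma}

The next two statements are the centerpoint theorem and the Sauer--Shelah bound for halfspaces.

\begin{lemma}[{\cite[Theorem~1.4.2]{Mat}}]\label{lem:center}
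Every nonempty finite set \(X\subseteq\R^d\) has a \emph{centerpoint}: a point \(w\) such that each affine function \(h\) with \(h(w)\le0\) is nonpositive at \(\abs X/(d+1)\) or more points of \(X\).
\end{lemma}

\begin{lemma}[{\cite[Chapter~10]{Mat}}]\label{lem:traces}
An \(n\)-point set \(X\subseteq\R^d\) has at most \((n+1)^{d+1}\) subsets of the form \(\{x\in X:h(x)\le0\}\) with \(h\) affine.
\end{lemma}

\subsection{Tools from degree theory}

These are needed only for Theorem~\ref{thm:critical}. Let \(\psi\) be a polynomial map from a \(d\)-dimensional cube to \(\R^d\). A point is \emph{generic} for \(\psi\) if it is a regular value and lies outside the image of the boundary. By Sard's theorem almost every point is generic, and a generic point has finitely many preimages.

\begin{lemma}\label{lem:parity}
Consider finitely many polynomial maps from \(d\)-dimensional cubes to \(\R^d\). Suppose that, after discarding some facets whose images have dimension at most \(d-2\), the facets can be matched in pairs so that the maps agree on matched facets under an affine identification. Then a point that is generic for all the maps has an even total number of preimages.
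\end{lemma}

This is the standard fact that a \(d\)-cycle in \(\R^d\) has degree zero modulo \(2\). To see it, glue the matched facets, and join the given point to a point outside all the images by a path in general position. The preimage of the path is a compact one-dimensional manifold whose boundary is the preimage of the given point.

We also use Borsuk's theorem on odd maps.

\begin{lemma}[{\cite[Theorem~4.1]{Deimling}}]\label{lem:borsuk}
Let \(\Omega=-\Omega\) be a bounded open neighborhood of the origin in \(\R^d\), and let \(\psi:\overline\Omega\to\R^d\) be continuous and odd. If \(\lVert\eta\rVert<\min_{\partial\Omega}\lVert\psi\rVert\), then the Brouwer degree of \(\psi\) at \(\eta\) is odd.
\end{lemma}

\subsection{Describing a bad coloring}

A \emph{certificate} is a sequence \(\ell=(\ell_1,\ldots,\ell_r)\) of affine functions on \(\R^d\) whose sum is identically zero. The following is a form of the separation step in~\cite{AS,GSX}.

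\begin{lemma}\label{lem:describe}
Let \(\chi:P\to[r]\) be bad. One can choose \(\alpha(p)\in[s_{\chi(p)}]\) for each \(p\in P\) so that the polytopes \(K_{i,a}=\conv\{p:\chi(p)=i,\ \alpha(p)=a\}\) have the following properties for every \(\bt\in\prod_{i=1}^r[s_i]\). The intersection \(\bigcap_iK_{i,t_i}\) is empty, and there is a certificate \(\ell^{\bt}\) with \(\ell^{\bt}_i>0\) on \(K_{i,t_i}\) for all \(i\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:describe}]
Let \(\alpha(p)\) be the index of a convex piece of \(C_{\chi(p)}\) containing \(p\). Then \(K_{i,a}\subseteq C_i\), which gives the first property. If some \(K_{i,t_i}\) is empty, take \(\ell^{\bt}_i=1-r\) and \(\ell^{\bt}_j=1\) for \(j\ne i\). Otherwise, strictly separate \(\prod_iK_{i,t_i}\) from the diagonal of \((\R^d)^r\). This gives linear functions \(h_i\) with \(\sum_ih_i=0\) and \(\sum_i\min_{K_{i,t_i}}h_i>0\). Adding suitable constants with sum zero makes each minimum positive.
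\end{proof}

We fix such a choice of \(\alpha=\alpha_\chi\) and of the certificates for every bad coloring.

\section{The sharp bound for many parts}

\subsection{Overview of the proof}

Suppose that every coloring of \(P\) is bad, and take \(T\) independent random colorings, where \(T\) depends only on \(d\) and \(r\). Each of them places a point \(p\) in a polytope. We move \(p\) to the lexicographic minimum of the intersection of its \(T\) polytopes. In each coloring, some color is absent at the destination, so the points that share a destination avoid that color.

On the other hand, the destination is determined by only \(d\) of the colorings, and the other \(T-d\) are independent of those. Avoiding a color in each of them has probability exponentially small in \(T\). This outweighs the \(\binom Td\) ways to choose the \(d\) colorings.

\subsection{Avoiding a color in many random colorings}

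\begin{lemma}\label{lem:avoid}
Let \(\chi_1,\ldots,\chi_m:Q\to[r]\) be independent uniformly random colorings of a finite set \(Q\). Let \(Z\) be the largest size of a subset of \(Q\) on which none of them takes all \(r\) values. Then
\[
\E Z\le m\log_2r+2(1-1/r)^m\abs Q .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
For \(\bc\in[r]^m\), let \(Z_{\bc}\) count the points \(p\in Q\) with \(\chi_\tau(p)\ne c_\tau\) for all \(\tau\). Then \(Z=\max_{\bc}Z_{\bc}\), and \(Z_{\bc}\) is binomial with parameters \(\abs Q\) and \(\beta=(1-1/r)^m\). By Jensen's inequality,
\[
2^{\E Z}\le\E2^Z\le\sum_{\bc}\E2^{Z_{\bc}}=r^m(1+\beta)^{\abs Q}.
\]
Now take logarithms and use \(\log_2(1+\beta)\le2\beta\).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(P\) be an \(n\)-point set all of whose colorings are bad, and put \(S=s_1+\cdots+s_r\). For a coloring \(\chi\), the pairs \((\chi(p),\alpha_\chi(p))\) partition \(P\) into at most \(S\) monochromatic blocks. Let \(K_\chi(p)\) be the convex hull of the block containing \(p\). By Lemma~\ref{lem:describe}, for each \(x\in\R^d\) there is a color \(\phi_\chi(x)\) such that no block of this color has \(x\) in its hull. Thus
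\begin{equation}\label{eq:absent}
x\in K_\chi(p)\quad\Longrightarrow\quad\chi(p)\ne\phi_\chi(x).
\end{equation}

Let \(\chi_1,\ldots,\chi_T\), where \(T>d\), be independent uniformly random colorings of \(P\). For a nonempty set \(J\subseteq[T]\), define
\[
x_J(p)=\lexmin\bigcap_{\tau\in J}K_{\chi_\tau}(p),
\qquad
P_J=\{p\in P:x_J(p)=x_{[T]}(p)\}.
\]
The intersection is nonempty because it contains \(p\). By Lemma~\ref{lem:lexmin}, the sets \(P_J\) with \(\abs J=d\) cover \(P\). Put \(\beta=(1-1/r)^{T-d}\).

\begin{claim}\label{claim:PJ}
If \(\abs J=d\), then \(\E\abs{P_J}\le S^dT\log_2r+2\beta n\).
\end{claim}

\begin{poc}
Condition on the colorings \(\chi_\tau\) with \(\tau\in J\). The common refinement of their partitions has at most \(S^d\) classes, and \(x_J\) takes a single value \(x_Q\) on each class \(Q\). If \(p\in P_J\cap Q\), then \(x_Q=x_{[T]}(p)\) lies in \(K_{\chi_\tau}(p)\) for every \(\tau\in[T]\). By~\eqref{eq:absent}, the coloring \(\chi_\tau\) omits the color \(\phi_{\chi_\tau}(x_Q)\) on \(P_J\cap Q\).

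The class \(Q\) is fixed by the conditioning, and the \(T-d\) colorings indexed outside \(J\) are still independent and uniform. Lemma~\ref{lem:avoid} therefore bounds the conditional expectation of \(\abs{P_J\cap Q}\) by \(T\log_2r+2\beta\abs Q\). Summing over the classes proves the claim.
\end{poc}

It follows that
\[
n\le\binom Td\bigl(S^dT\log_2r+2\beta n\bigr).
\]
Take \(T=\lceil10dr\log r\rceil\). Then \(\binom Td\le(20er\log r)^d\) and \(\beta\le(e^{1/2}r^{-10})^d\), so \(\binom Td\beta\le\frac14\). Hence
\[
n\le2T\binom Td(\log_2r)S^d\le(cr\log r)^{d+2}S^d-1
\]
for a suitable absolute constant \(c\), as required.
\end{proof}

\section{The dimension \texorpdfstring{\(d=r+1\)}{d=r+1}}

\subsection{Overview of the proof}

Throughout this section \(r\) is fixed, all \(s_i\) equal \(s\), and
\[
k=r-1,\qquad d=k+2,\qquad N=s^r .
\]
Implied constants depend only on \(r\). A \emph{label} is a pair \((i,a)\in[r]\times[s]\). A \emph{tuple} is an element \(\bt=(\bb,a)\) of \([s]^k\times[s]\), and its labels are \((i,t_i)\) for \(i\in[r]\). A \emph{scheme} assigns a certificate \(\ell^{\bt}\) to every tuple, so Lemma~\ref{lem:describe} attaches a scheme to each bad coloring. In a given scheme, \(\bt\) \emph{rejects} its label \((i,t_i)\) at a point \(x\) if \(\ell^{\bt}_i(x)\le0\). At any point, every tuple rejects at least one of its labels.

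As in~\cite{AS,GSX}, we give each bad coloring a short record that excludes one color at each of many points. Recording all \(N\) certificates on all of \(P\) costs \(O(N\log s)\) bits. We show that almost every certificate is needed only on a few sets of polylogarithmic size, taken from a fixed family of \(N(\log s)^{O(1)}\) sets. It then costs only \(O(\log\log s)\) bits.

There are three steps. First we prove that a graph has few edges if its edges and vertices are cut off by suitable certificates. Only this step uses the value of \(d\). Next, a sample of the certificates gives each point a list of possible labels in each color, and all but one of these lists are short. Finally we build the family of small sets greedily, and use the first step to show that the construction stops early.

\subsection{A sparsity lemma}

We consider finite simple bipartite graphs without isolated vertices, whose vertices are pairs \((p,\bb)\in\R^d\times[s]^k\). We call \(p\) the \emph{point} and \(\bb\) the \emph{group} of the vertex, and we require adjacent vertices to have the same group. Functions are evaluated at a vertex through its point. In the notation \(e=uv\), the vertex \(u\) is always on the left side and \(v\) on the right. The only \emph{end} of a vertex is the vertex itself.

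Such a graph is \emph{decorated} if every vertex and every edge \(z\) carries a number \(a_z\in[s]\) and a certificate \(\ell^z\), with \(a_u,a_e,a_v\) distinct for every edge \(e=uv\). We write \(\ell_I=\sum_{i\in I}\ell_i\).

A \emph{key} is a set of labels of the form
\[
\kappa(\bb,I,A)=\{(i,b_i):i\in[k]\setminus I\}\cup\{(r,a):a\in A\},
\]
where \(\emptyset\ne I\subseteq[k]\), \(A\subseteq[s]\), and \(1\le\abs A\le2\). There are \(O(N)\) keys with \(\abs A=2\) and \(O(N/s)\) keys with \(\abs A=1\). The \emph{keys of an edge} \(e=uv\) in group \(\bb\) are the keys \(\kappa(\bb,I,A)\) in which \(A\) is one of
\[
\{a_u\},\quad\{a_u,a_e\},\quad\{a_e\},\quad\{a_e,a_v\},\quad\{a_v\}.
\]

\begin{lemma}\label{lem:sparse}
Let \(H\) be a decorated graph, and let a point \(w_\kappa\in\R^d\) be given for each key \(\kappa\) of an edge of \(H\). Let \(\mathcal I\) be a family of subsets of \([k]\) containing at least one set from each complementary pair. Let \((m^{\bt})\) be a scheme and let \(\Lambda\) be a set of labels. Suppose that the following hold for every edge \(e=uv\), with group \(\bb\), and every \(z\in\{u,e,v\}\).
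\begin{enumerate}[label=\textup{(A\arabic*)}]
\item For \(I\in\mathcal I\), the function \(\ell^z_I\) is negative at the ends of \(z\). For \(i\in[k]\), the function \(\ell^z_i\) is positive at all other vertices of group \(\bb\).
\item If \(i\in[k]\) and \((i,b_i)\in\kappa\), then \(\ell^z_i(w_\kappa)>0\). If \(\kappa\) is a key of \(e\) containing \((r,a_z)\), then \(\ell^z_r(w_\kappa)>0\).
\item The labels of \((\bb,a_z)\) lie in \(\Lambda\). In the scheme \((m^{\bt})\), a tuple with all its labels in \(\Lambda\) rejects no label of a key \(\kappa\) of \(e\) at \(w_\kappa\), and no label \((i,b_i)\) with \(i\in[k]\) at \(u\) or \(v\). Unless it equals \((\bb,a_z)\), it does not reject \((r,a_z)\) at an end of \(z\).
\end{enumerate}
Then \(\abs{E(H)}\le35\abs{V(H)}+32kN\).
\end{lemma}

The proof counts intersections modulo \(2\), in the manner of van Kampen~\cite{vK}, and estimates the rank of the resulting matrix in two ways. The lower estimate adapts the use of tournament matrices by Fulek and Kyn\v cl~\cite{FK} in their work on the \(\mathbb Z_2\)-genus.

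\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
To an edge \(e=uv\) in group \(\bb\) we attach six \emph{stations}, numbered \(0,\ldots,5\):
\[
(u,\{a_u\}),\ \ (u,\{a_u,a_e\}),\ \ (u,\{a_e\}),\ \ (u,\{a_e,a_v\}),\ \ (v,\{a_e,a_v\}),\ \ (v,\{a_v\}).
\]
\emph{Step} \(j\) is the interval \([j-1,j]\). The \emph{owners} of steps \(1,\ldots,5\) are \(u,e,e,e,v\), respectively. If a step has owner \(z\), then each of its two stations \((y,A)\) has \(a_z\in A\), and \(y\) is an end of \(z\).

If station \(j\) is \((y,A)\), let \(x_\emptyset(j)\) be the point of \(y\), and let \(x_I(j)=w_{\kappa(\bb,I,A)}\) for \(I\ne\emptyset\). Extend each \(x_I\) linearly over the steps. For \(\xi\in[0,5]\) and \(\lambda\in[0,1]^k\), define
\[
F_e(\xi,\lambda)=\sum_{I\subseteq[k]}\Bigl(\prod_{i\in I}\lambda_i\prod_{i\in[k]\setminus I}(1-\lambda_i)\Bigr)x_I(\xi).
\]

\begin{claim}\label{claim:disjoint}
Let \(e=uv\) and \(e'=u'v'\) be edges with \(v\ne v'\), and let \(\lambda,\lambda'\) have disjoint supports. If \(F_e(\xi,\lambda)=F_{e'}(\xi',\lambda')\), then \(u=u'\), \(\lambda=\lambda'=0\), and \(\xi,\xi'\le3\).
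\end{claim}

\begin{poc}
Let \(x\) be the common value and let \(\bb,\bb'\) be the two groups. Choose a partition \([k]=I\sqcup J\) with \(\lambda\) supported in \(I\) and \(\lambda'\) supported in \(J\). Let \(z\) be the owner of a step of \(e\) containing \(\xi\). We have two representations of \(x\) as a convex combination.
\begin{itemize}
\item The first uses ends of \(z\) and points \(w_\kappa\), where \(\kappa\) is a key of \(e\) containing \((r,a_z)\) and all \((j,b_j)\) with \(j\in J\).
\item The second uses \(u'\), \(v'\), and points \(w_\kappa\), where \(\kappa\) is a key of \(e'\) containing all \((i,b'_i)\) with \(i\in I\).
\end{itemize}

Suppose that \(\bb\ne\bb'\). Let \(\bc\) agree with \(\bb\) on \(J\) and with \(\bb'\) on \(I\). Exchanging the roles of the edges if necessary, we may assume \(\bc\ne\bb\). Put \(m=m^{(\bc,a_z)}\). By (A3), the first representation gives \(m_j(x)>0\) for \(j\in J\cup\{r\}\), and the second gives \(m_i(x)>0\) for \(i\in I\). This contradicts \(\sum_im_i=0\).

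Hence \(\bb=\bb'\), and by symmetry we may now assume \(I\in\mathcal I\). Then \(I\ne\emptyset\) by (A1). Consider
\[
g^z=\ell^z_I\qquad\text{and}\qquad g^0=m^{(\bb,a_z)}_I .
\]
Every certificate satisfies \(\ell_I=-\ell_J-\ell_r\). So, by (A2) and (A3), both functions are negative at the points \(w_\kappa\) of the first representation and positive at those of the second. Among \(u,v,u',v'\), the function \(g^z\) is negative at the ends of \(z\) and positive at the others, while \(g^0\) is positive at all four.

In step \(5\), the function \(g^v\) is negative at every term of the first representation and positive at every term of the second, which is impossible. In steps \(1,2,3\), put \(h=g^z+\theta g^0\). In step \(4\) the keys also contain \((r,a_v)\), so \(g^v=\ell^v_I\) has the signs just described, and we put \(h=g^e+\theta g^v\). In either case choose \(\theta>0\) so that \(h(u)=0\).

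Apart from the vertex \(u\), every term of the first representation has \(h<0\) and every term of the second has \(h>0\). Thus \(h(x)=0\), and both representations put all their weight on \(u\). This proves the claim.
\end{poc}

For edges \(e,e'\) with distinct right ends, define a map on the \(d\)-dimensional box \([0,5]^2\times[-1,1]^k\) by
\[
\Psi_{e,e'}(\xi,\xi',\lambda)=F_e(\xi,\lambda^+)-F_{e'}(\xi',\lambda^-),
\]
where \(\lambda_i^\pm=\max\{\pm\lambda_i,0\}\). It is continuous, and it is polynomial on each unit cube of the box. Call the facets \(\xi=5\), \(\xi'=5\), and \(\lambda_i=\pm1\) \emph{outer}. By Claim~\ref{claim:disjoint}, the map \(\Psi_{e,e'}\) has no zero on an outer facet, and it has no zero at all if the left ends differ.

Choose \(\eta\in\R^d\) generic for all these maps on all unit cubes, with norm smaller than that of every value they take on the zero-free compact sets just listed. Define
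\[
B(e,e')=\abs{\Psi_{e,e'}^{-1}(\eta)}\bmod2 .
\]
Then \(B(e,e')=0\) unless \(e\) and \(e'\) have the same left end. All ranks below are over \(\mathbb F_2\).

\begin{claim}\label{claim:three}
Any three distinct edges \(e_1,e_2,e_3\) with the same left end satisfy \(\sum_{i\ne j}B(e_i,e_j)=1\).
\end{claim}

\begin{poc}
Let \(\omega_1,\omega_2,\omega_3\in\R^2\) be unit vectors with sum zero. Identify the domain of \(\Psi_{e_i,e_j}\) with a subset of \(\R^2\times\R^k\) through
\[
(\xi,\xi',\lambda)\longmapsto(\xi\omega_i-\xi'\omega_j,\ \lambda).
\]
The six domains tile a centrally symmetric neighborhood of the origin, whose boundary consists of their outer facets. Since \(F_{e_i}(0,\cdot)\) does not depend on \(i\), the six maps combine into one continuous map. It is odd, because
\(\Psi_{e_j,e_i}(\xi',\xi,-\lambda)=-\Psi_{e_i,e_j}(\xi,\xi',\lambda)\).
By Lemma~\ref{lem:borsuk}, the point \(\eta\) has an odd number of preimages.
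\end{poc}

A partition of the right vertices into two classes splits \(E(H)\) into sets \(E_1\) and \(E_2\). The matrix \(B[E_1,E_2]\) is then defined, and it is block diagonal with one block for each left vertex.

\begin{claim}\label{claim:rank-upper}
Every such partition satisfies \(\rank B[E_1,E_2]\le2(\abs{V(H)}+kN)\).
\end{claim}

\begin{poc}
Call a set \(\gamma\) of edges \emph{closed} if it satisfies two requirements.
\begin{enumerate}[(i)]
\item Every vertex has even degree in \(\gamma\).
\item For all \(i\in[k]\), \(\bc\in[s]^{[k]\setminus\{i\}}\), and distinct \(a,a'\in[s]\), the edges of \(\gamma\) whose group restricts to \(\bc\) have, in total, an even number of steps between a station with set \(\{a\}\) and a station with set \(\{a,a'\}\).
\end{enumerate}
These are at most \(\abs{V(H)}+kN\) linear conditions over \(\mathbb F_2\). It therefore suffices to prove that \(\sum_{e\in\gamma,\,e'\in\gamma'}B(e,e')=0\) whenever \(\gamma\subseteq E_1\) and \(\gamma'\subseteq E_2\) are closed.

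We apply Lemma~\ref{lem:parity} to the unit cubes of all maps \(\Psi_{e,e'}\) with \(e\in\gamma\) and \(e'\in\gamma'\). Facets in the interior of a box are matched with their neighbors. The maps \(F_e(0,\cdot)\) and \(F_e(5,\cdot)\) depend only on the corresponding end of \(e\), so the facets with \(\xi\in\{0,5\}\) can be matched by (i).

When \(\lambda_i=1\), the value \(F_e(\xi,\lambda^+)\) involves only the points \(x_I\) with \(i\in I\). On a given step it thus depends only on the sets of the two stations and on the group with its \(i\)-th coordinate deleted. For steps \(1,2,3,5\), these facets can be matched by (ii), reversing \(\xi\) where necessary. On step \(4\) the value does not depend on \(\xi\), so the image of the facet has dimension at most \(d-2\). The facets with \(\xi'\in\{0,5\}\) or \(\lambda_i=-1\) are treated in the same way, using \(\gamma'\).
\end{poc}

\begin{claim}\label{claim:rank-lower}
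Some partition satisfies \(\rank B[E_1,E_2]\ge(\abs{E(H)}-3\abs{V(H)})/16\).
\end{claim}

\begin{poc}
Fix a left vertex \(u\). Choose disjoint sets \(X,Y\) of edges at \(u\), of the largest possible common size \(\rho\ge0\), such that \(B[X,Y]\) is nonsingular. Let \(W\) be the set of the other edges at \(u\). We first show that \(\rho\ge(\deg u-3)/4\). This is clear if \(W\) is empty, so let \(e_0\in W\).

For \(e,e'\in W\), put \(M(e,e')=B[e,Y]\,B[X,Y]^{-1}B[X,e']\). This matrix has rank at most \(\rho\). If \(e\ne e'\), then \(B[X\cup\{e\},Y\cup\{e'\}]\) is singular by maximality, and so \(M(e,e')=B(e,e')\). The matrix \(M'=M+M^\top\) has zero diagonal. By Claim~\ref{claim:three}, the matrix
\[
\bigl(M'(e,e')+M'(e,e_0)+M'(e',e_0)+1\bigr)_{e,e'\in W\setminus\{e_0\}}
\]
is the identity. Its rank is at most \(2\rho+2\), so \(\deg u-2\rho-1\le2\rho+2\), as asserted.

Now partition the right vertices uniformly at random. The edges at \(u\) have distinct right ends, so they choose their classes independently. Given \(X\cap E_1\), pick \(Y'\subseteq Y\) such that \(B[X\cap E_1,Y']\) is square and nonsingular. The block of \(u\) has rank at least \(\abs{Y'\cap E_2}\), whose expectation is \(\rho/4\). Summing over \(u\) proves the claim.
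\end{poc}

Comparing Claims~\ref{claim:rank-upper} and~\ref{claim:rank-lower} proves the lemma.
\end{proof}

\subsection{Choosing the lists}

From now on \(s\) is sufficiently large in terms of \(r\), the set \(P\subseteq\R^d\) has \(n\le N\log s\) points, and
\[
\Delta=\lceil\log^3s\rceil .
\]
A \emph{list assignment} gives sets \(L_1(p),\ldots,L_r(p)\subseteq[s]\) to every \(p\in P\). A label \((i,a)\) is \emph{listed} at \(p\) if \(a\in L_i(p)\). A bad coloring \(\chi\) \emph{fits} the assignment if the following hold for all \(p\in P\).
\begin{enumerate}[label=(L\arabic*)]
\item The label \((\chi(p),\alpha_\chi(p))\) is listed at \(p\).
\item In the scheme of \(\chi\), each label listed at \(p\) is rejected at \(p\) by at most \(\Delta\) tuples.
\end{enumerate}
The next lemma is the usual sampling argument for \(\varepsilon\)-nets, compare~\cite{HW}.

\begin{lemma}\label{lem:lists}
There is a collection of \(e^{O(N)}\) list assignments such that every bad coloring of \(P\) fits one of them.
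\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Given \(\chi\), sample \(N_0=\lceil N/\log s\rceil\) tuples independently and uniformly. List at \(p\) the labels that no sampled tuple rejects at \(p\). Then (L1) holds by Lemma~\ref{lem:describe}. A label rejected at \(p\) by more than \(\Delta\) tuples is listed there with probability at most \(e^{-N_0\Delta/N}\le e^{-\log^2s}<1/(nrs)\). Hence some sample satisfies (L2).

The lists are determined by the sampled tuples and by the subsets of \(P\) on which their \(rN_0\) affine functions are nonpositive. By Lemma~\ref{lem:traces}, there are at most \((N(n+1)^{r(d+1)})^{N_0}=e^{O(N)}\) possibilities.
\end{proof}

Fix a list assignment for which the set \(\mathcal F\) of bad colorings that fit it is nonempty. Each tuple in \(\prod_iL_i(p)\) rejects a listed label at \(p\), so (L2) gives
\begin{equation}\label{eq:box}
\prod_{i=1}^r\abs{L_i(p)}\le\Delta\sum_{i=1}^r\abs{L_i(p)} .
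\end{equation}
After renaming the colors, we may assume that the set \(Q\) of points at which \(L_r(p)\) is a longest list has size at least \(n/r\). For \(p\in Q\), put \(\Pi(p)=\prod_{i=1}^kL_i(p)\). Since \(L_r(p)\ne\emptyset\) by (L1), inequality~\eqref{eq:box} yields \(\abs{\Pi(p)}\le r\Delta\). Define
\[
Q'=\{p\in Q:\Pi(p)\ne\emptyset\},
\qquad
V=\{(p,\bb):p\in Q',\ \bb\in\Pi(p)\}.
\]
Then \(\abs V\le r\Delta n\le\Delta^2N\). We call the elements of \(V\) vertices.

Let \(\chi\in\mathcal F\), and let \(\bt=(\bb,a)\) be a tuple. The following notions refer to \(\chi\) and its scheme.
\begin{itemize}
\item The \emph{cap} of \(\bt\) is the set of vertices \((p,\bb)\in V\) with \(\chi(p)=r\) and \(\alpha_\chi(p)=a\). Distinct tuples have disjoint caps.
\item The \emph{type} of a vertex \(v\) in this cap is \(\{I\subseteq[k]:\ell^{\bt}_I(v)<0\}\). It contains a set from each complementary pair, because \(\ell^{\bt}_{[k]}(v)=-\ell^{\bt}_r(v)<0\).
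\item The \emph{conflict set} of \(\bt\) consists of the points \(p\in Q'\) at which \(\bt\) rejects a listed label \((i,b_i)\) with \(i\in[k]\). The tuple is \emph{shallow} if this set has at most \(\Delta^4\) points.
\end{itemize}
A point of \(Q'\) has at most \(kr\Delta\) listed labels in the first \(k\) colors. By (L2), the conflict sets have total size at most \(kr\Delta^2n\le\Delta^3N\). Hence all but at most \(N/\Delta\) tuples are shallow.

\subsection{Covering the caps}

Put \(D=\Delta^{5k+30}\) and \(q=2^{2^k}+1\).

\begin{lemma}\label{lem:cover}
There is a family \(\mathcal U\) of at most \(2\Delta^2N\) subsets of \(V\), each lying in one group and having at most \(2D\) elements, with the following property. For every \(\chi\in\mathcal F\), all but at most \(2N/\Delta\) tuples have a cap that is covered by at most \(q\) members of \(\mathcal U\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
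We build a simple graph on \(V\) in rounds, starting with no edges. Every edge will come from a tuple. Let \(U_{\bt}\) be the set of ends of the current edges that come from \(\bt\). Let \(\mathcal U\) consist of the sets \(U_{\bt}\) and the closed neighborhoods of all vertices.

If \(\mathcal U\) has the covering property, we stop. Otherwise some \(\chi\in\mathcal F\) has at least \(N/\Delta\) shallow tuples whose caps cannot be covered by \(q\) members of \(\mathcal U\). The cap of each such tuple \(\bt=(\bb,a)\) contains two nonadjacent vertices of the same type outside \(U_{\bt}\). Indeed, if it did not, then \(U_{\bt}\) and one closed neighborhood for each type would cover it. For each such tuple we join one such pair by an edge \(e\). This edge receives the number \(a_e=a\), the certificate \(\ell^e=\ell^{\bt}\), the conflict set of \(\bt\), and the common type of its ends. This completes the round.

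Each round adds a matching with at most one edge for each tuple. Therefore \(\mathcal U\) satisfies the size bounds if we stop within \(D\) rounds. Suppose, for a contradiction, that \(D\) rounds have been completed. The graph then has at least \(DN/\Delta\) edges. Edges with a common end have distinct numbers, because each new edge avoids \(U_{\bt}\).

Keep the edges of the most frequent type \(\mathcal I\), and pass to a bipartite subgraph containing at least half of them. Then repeatedly delete vertices of degree less than \(\delta=D/\Delta^4\), which removes at most \(DN/\Delta^2\) edges. We obtain a bipartite graph \(G\) with minimum degree at least \(\delta\) and
\[
\abs{E(G)}\ge DN/\Delta^2 .
\]
We will find in \(G\) a subgraph that contradicts Lemma~\ref{lem:sparse}. Let \((m^{\bt})\) be the scheme of any one coloring in \(\mathcal F\).

For a key \(\kappa\), let \(X_\kappa\) be the set of points of \(Q'\) at which all labels of \(\kappa\) are listed. Call \(\kappa\) \emph{rich} if \(\abs{X_\kappa}>(d+1)\Delta^4\), and in that case let \(w_\kappa\) be a centerpoint of \(X_\kappa\). For every coloring in \(\mathcal F\), Lemma~\ref{lem:center} has two consequences.
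\begin{enumerate}[label=(W\arabic*)]
\item Each label of \(\kappa\) is rejected at \(w_\kappa\) by at most \((d+1)\Delta\) tuples.
\item No shallow tuple rejects a label \((i,b)\in\kappa\) with \(i\in[k]\) at \(w_\kappa\).
\end{enumerate}
Indeed, a tuple that rejects a label at \(w_\kappa\) also rejects it at \(\abs{X_\kappa}/(d+1)>\Delta^4\) or more points of \(X_\kappa\). This gives (W2), and double counting with (L2) gives (W1).

Let every vertex \(y\) of \(G\) choose an incident edge \(e_y\), and put \(a_y=a_{e_y}\) and \(\ell^y=\ell^{e_y}\). Call an edge \(e=uv\) in group \(\bb\) \emph{clean} if the following hold for all \(z\in\{u,e,v\}\) and all keys \(\kappa\) of \(e\).
\begin{enumerate}[label=(C\arabic*)]
\item The numbers \(a_u,a_e,a_v\) are distinct. The point of \(v\) is not in the conflict set of \(e_u\), and the point of \(u\) is not in that of \(e_v\).
\item The key \(\kappa\) is rich. If \((r,a_z)\in\kappa\), then \((\bb,a_z)\) rejects no label of \(\kappa\) at \(w_\kappa\), whether it uses the certificate \(\ell^z\) or \(m^{(\bb,a_z)}\).
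\item In the scheme \((m^{\bt})\), the tuple \((\bb,a_z)\) rejects no label \((i,b_i)\) with \(i\in[k]\) at \(u\) or \(v\). If \((r,a_z)\notin\kappa\), it also rejects no label of \(\kappa\) at \(w_\kappa\).
\end{enumerate}

\begin{claim}\label{claim:clean}
The edges \(e_y\) can be chosen so that at least half of the edges of \(G\) are clean.
\end{claim}

\begin{poc}
Make the choices uniformly and independently, and let \(e=uv\) be a uniformly random edge of \(G\). The pairs \((e,e_u)\) and \((e_u,e)\) have the same distribution. Thus \(e_u\) is uniform in \(E(G)\) and, given \(e_u\), the edge \(e\) is uniform among the edges at \(u\). The same holds at \(v\). Since the edges at a vertex have distinct numbers and distinct other ends, (C1) fails with probability \(O(\Delta^4/\delta)\).

Next consider (C2), assuming that the three numbers are distinct. Fix a key \(\kappa\) with \(\abs A=2\). It can arise only from one of the pairs \((e,e_u)\) and \((e,e_v)\). A given pair of edges with a common end occurs in this way with probability at most
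\[
\frac1{\delta\abs{E(G)}}\le\frac{\Delta^6}{D^2N}.
\]
At each vertex, at most one unordered pair of edges has the two numbers in \(A\). If \(\kappa\) is not rich, it arises from only \(O(\Delta^5)\) pairs, because the point of their common end lies in \(X_\kappa\). If \(\kappa\) is rich, apply (W1) to \((m^{\bt})\) and to the scheme of each round. This shows that only \(O(\Delta)\) edges from each round can cause a rejection excluded by (C2), and each such edge lies in at most two pairs that give \(\kappa\).

In both cases \(O(D\Delta)\) pairs cause a failure at \(\kappa\). The \(O(N)\) keys with \(\abs A=2\) therefore contribute probability \(O(\Delta^7/D)\). For a key with \(\abs A=1\), the same count gives \(O(D\Delta)\) edges that cause a failure. There are \(O(N/s)\) such keys, and each of \(e_u,e,e_v\) is uniform in \(E(G)\), so they contribute \(O(\Delta^3/s)\).

Finally, consider (C3). Condition on \(u\), on \(v\), or on the one or two edges among \(e_u,e,e_v\) that determine \(\kappa\), according to the point being tested. In the last case, the edge that supplies \(a_z\) is not among them. By (L2) or (W1), only \(O(\Delta)\) values of \(a_z\) cause a rejection. Each value has conditional probability at most \(1/\delta\), by the first paragraph and the independence of the choices. This contributes \(O(\Delta/\delta)\).

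All these probabilities tend to zero as \(s\to\infty\), and the claim follows.
\end{poc}

Fix such a choice. Retain each label and each vertex independently with probability \(\varepsilon=\Delta^{-5}\), and let \(\Lambda\) be the set of retained labels. For a clean edge \(e=uv\) in group \(\bb\), we distinguish the following objects.
\begin{itemize}
\item The vertices \(u,v\) and the \(k+3\) labels of \((\bb,a_u)\), \((\bb,a_e)\), \((\bb,a_v)\) are \emph{required}.
\item A vertex of group \(\bb\) other than \(u,v\) is \emph{forbidden} if its point lies in the conflict set of \(e_u\), \(e\), or \(e_v\). There are at most \(3\Delta^4\) such vertices.
\item A tuple is \emph{forbidden} if, in the scheme \((m^{\bt})\), it makes one of the rejections that (A3) excludes for \(e\). By (L1), (L2), and (W1), there are \(O(\Delta)\) such tuples.
\end{itemize}
By (C2) and (C3), none of the three tuples \((\bb,a_z)\) is forbidden. Hence every forbidden tuple has a label that is not required.

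Keep \(e\) if all required objects are retained, no forbidden vertex is retained, and no forbidden tuple has all its labels in \(\Lambda\). This has probability at least
\[
\varepsilon^{k+5}\bigl(1-O(\varepsilon\Delta^4)\bigr)\ge\tfrac12\varepsilon^{k+5}.
\]
So, for some outcome, the kept edges and their ends form a decorated graph \(H\) with
\[
\abs{E(H)}\ge\frac14\,\varepsilon^{k+5}\,\frac{DN}{\Delta^2}=\frac{\Delta^3N}{4}.
\]

We check the hypotheses of Lemma~\ref{lem:sparse}. The first half of (A1) holds because all edges of \(G\) have type \(\mathcal I\). The second half follows from (C1) and the absence of forbidden vertices. Condition (A2) follows from (W2) and (C2), and (A3) holds by the rule for keeping edges. The lemma now gives \(\abs{E(H)}\le35\Delta^2N+32kN\), a contradiction for large \(s\).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
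Keep the list assignment fixed, and take \(\mathcal U\) from Lemma~\ref{lem:cover}. We define the \emph{record} of a coloring \(\chi\in\mathcal F\). For each tuple \(\bt=(\bb,a)\), cover its cap by at most \(q\) members of \(\mathcal U\) in group \(\bb\) if this is possible. Otherwise cover it by the set of all vertices of group \(\bb\). For each covering set \(U\), form the item
\[
\bigl(U,\ \{v\in U:\ell^{\bt}_1(v)\le0\},\ \ldots,\ \{v\in U:\ell^{\bt}_k(v)\le0\}\bigr).
\]
The record is the unordered set of these items. It does not say which number \(a\) an item came from.

By Lemma~\ref{lem:traces}, there are \(N\Delta^{O(1)}\) possible items of the first kind, and a record contains at most \(qN\) of them. There are \(s^{O(1)}\) possible items of the second kind, and a record contains at most \(2N/\Delta\) of them. Using \(\sum_{j\le t}\binom mj\le(em/t)^t\), we see that the number of records is at most
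\[
\Delta^{O(N)}s^{O(N/\Delta)}=e^{O(N\log\log s)} .
\]

We claim that a record excludes one color at every \(p\in Q\). For \(i\in[k]\), delete \(b_i\) from \(L_i(p)\) whenever a vertex \((p,\bb)\) lies in the \(i\)-th of the \(k\) subsets of some item. By Lemma~\ref{lem:describe}, the label \((\chi(p),\alpha_\chi(p))\) is never deleted. So if one of the first \(k\) lists is now empty, its color is excluded.

Otherwise, choose \(\bb\) in the product of the \(k\) reduced lists. If \(\chi(p)=r\), then \((p,\bb)\) lies in the cap of \(\bt=(\bb,\alpha_\chi(p))\), and hence in one of its covering sets. Since \(\ell^{\bt}_r(p)>0\), we have \(\ell^{\bt}_i(p)<0\) for some \(i\in[k]\). Then \(b_i\) was deleted, a contradiction. So in this case the color \(r\) is excluded.

Each record therefore belongs to at most \(r^n(1-1/r)^{\abs Q}\le r^ne^{-n/r^2}\) colorings. Summing over the records and over the list assignments of Lemma~\ref{lem:lists}, we find that \(P\) has at most
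\[
r^n\exp\bigl(c'N\log\log s-n/r^2\bigr)
\]
bad colorings, where \(c'\) depends only on \(r\). Take \(n=\lceil2c'r^2N\log\log s\rceil\), which is at most \(N\log s\) for large \(s\). Then some coloring of \(P\) is not bad. The finitely many remaining values of \(s\) are covered by Theorem~\ref{thm:main} after increasing \(c_r\).
\end{proof}

\end{document}
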